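\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Nearly optimal gaps between the quantum and classical chromatic numbers of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph with quantum chromatic number $\chi_q(G)\le k$ has weighted Hoffman bound at most $k$. If its maximum degree is $\Delta$, this spectral information alone yields an independent set of size $n/\Delta^{1-2/k+o(1)}$. We prove that, up to one color, a quantum coloring guarantees nothing more. For every $k\ge4$ there are graphs with $\chi_q(G)\le k$ and arbitrarily large girth whose independent sets have size at most $n/\Delta^{1-2/(k-1)-o(1)}$. In particular, four quantum colors can suffice where $\Delta^{1/3-o(1)}$ classical colors are needed. We also determine, to second order as $k\to\infty$, how many edges of a quantum $k$-colorable graph a classical $k$-coloring can be forced to leave monochromatic. The colorings are finite-dimensional and are built from controlled Pauli operators.
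\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite graph with vertex set $V$, and $n=|V|$. We write $A$ for its adjacency matrix, $\alpha(G)$ for its independence number and $\chi(G)$ for its chromatic number, so that $\chi(G)\ge n/\alpha(G)$. The symbol $\Delta$ denotes an upper bound on the degrees, $[k]=\{0,\ldots,k-1\}$, and $\dagger$ is the conjugate transpose.

The quantum chromatic number $\chi_q(G)$, studied systematically by Cameron \emph{et al} \cite{cameron}, counts the colors that two entangled provers need in the graph coloring game. Hadamard graphs show that $\chi(G)$ can be exponential in $\chi_q(G)$ \cite{bcw,avis}, and Lalonde \cite{lalonde} has improved the base of the exponential. Ciardo \cite{ciardo} proved, under a hypothesis on $d$-to-$1$ games, that $\chi(G)$ can be arbitrarily large while $\chi_q(G)=3$. Ciardo and Mottet \cite{cm} have recently proved this unconditionally. The gap is therefore unbounded, and the question addressed here is how large it can be.

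We work with the formulation of $\chi_q(G)$ in terms of projectors \cite{cameron,mr}.

\begin{dfn}
Orthogonal projectors $P_{v,i}\in\C^{d\times d}$, for $v\in V$ and $i\in[k]$, form a quantum $k$-coloring of $G$ if
\begin{itemize}
\item $\sum_{i\in[k]}P_{v,i}=I_d$ for every vertex $v$, and
\item $P_{v,i}P_{w,i}=0$ for every edge $vw$ and every $i\in[k]$.
\end{itemize}
The least $k$ for which such projectors exist in some finite dimension $d\ge1$ is $\chi_q(G)$.
\end{dfn}

A quantum coloring pulls back along graph homomorphisms. Hence $\chi_q$ does not increase when we pass to a subgraph or replace a vertex by several non-adjacent copies.

\section{Spectral bounds and the quantum chromatic gap}

Wocjan and Elphick \cite{we} showed that the standard spectral lower bounds for $\chi(G)$ remain valid for $\chi_q(G)$. The first of these is the Hoffman bound, which satisfies
\begin{equation}\label{eq:hoffman}
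1+\frac{\lambda_{\max}(A)}{|\lambda_{\min}(A)|}\ \le\ \chi_v(G)\ \le\ \chi_q(G).
\end{equation}
Here the vector chromatic number $\chi_v(G)$ is the least $k$ for which the vertices can be assigned unit vectors with inner product at most $-1/(k-1)$ on every edge. It is also the best value of the Hoffman bound over all nonnegative edge weightings \cite{galtman,bilu}. A quantum $k$-coloring supplies such vectors: normalize the tuples $(P_{v,i}-I_d/k)_{i\in[k]}$ in the trace inner product.

Inequality (\ref{eq:hoffman}) limits the advantage of quantum colorings. Karger, Motwani and Sudan \cite{kms} proved that
\begin{equation}\label{eq:kms}
\chi_v(G)\le k\quad\Longrightarrow\quad \frac{n}{\alpha(G)}=O\!\left(\Delta^{1-2/k}\sqrt{\ln\Delta}\right),
\end{equation}
and Feige, Langberg and Schechtman \cite{fls} showed that this exponent is optimal for vector colorings. A quantum coloring is a far more constrained object than a vector coloring. For example, it also obeys the inertia bound of \cite{we}. One might therefore expect a much better estimate than (\ref{eq:kms}) when $\chi_q(G)\le k$. Our main result shows that at most one color can be gained in the exponent.

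\begin{thm}\label{thm:degree}
For all integers $k\ge4$, $\Delta\ge3$ and $g\ge3$ there is a graph $G$ with $\chi_q(G)\le k$, maximum degree at most $\Delta$ and no cycle of length at most $g$, such that
\[
\chi(G)\ \ge\ \frac{n}{\alpha(G)}\ \ge\ \frac12\left(\frac{\Delta}{64\ln\Delta}\right)^{1-2/(k-1)}.
\]
\end{thm}

We are not aware of an earlier lower bound that is polynomial in $\Delta$ for any fixed $k$. We deduce Theorem~\ref{thm:degree} from a statement about the number of edges inside every set of vertices.

\begin{thm}\label{thm:density}
For every $k\ge4$ and $\varepsilon>0$ there is a graph $G$ with $\chi_q(G)\le k$, and a probability distribution on ordered pairs $(v,w)$ of adjacent vertices, with the following property. Every function $F:V\to[0,1]$ with average $\mu=\frac1n\sum_vF(v)$ satisfies
\[
\E\,[F(v)F(w)]\ \ge\ \mu^{\,2+2/(k-3)}-\varepsilon.
\]
\end{thm}

Several ingredients are borrowed. The vertices of our graph are colorings of the outcomes of a measurement. This is the long code construction of Dinur, Mossel and Regev \cite{dmr}, which Ciardo \cite{ciardo} carried over to quantum colorings, and our treatment of influential coordinates follows \cite{dmr}. Measurements indexed by cosets of the Hadamard code appear in the Khot--Vishnoi game \cite{brsw}. The random sparsification at the end is the one used for vector colorings in \cite{fls}.

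The additional ingredients are a family of measurements in which many measurements share each coarse-graining (Section~\ref{sec:construction}), and an entropy argument that exploits this (Section~\ref{sec:lower}). Together they bring the exponent to within one color of (\ref{eq:kms}).

\section{Expansion, invariance and entropy}

We quote three known theorems and prove two short lemmas. All norms of functions are taken with respect to probability measures, and $\|\cdot\|$ is the $L^2$ norm.

An \emph{$s$-restriction} is a nonempty set of matrices $M\in\F_2^{N\times N}$ obtained by prescribing $Mx$ for at most $s$ vectors $x$ and $y^TM$ for at most $s$ vectors $y$. The following theorem originates in the work of Khot, Minzer and Safra \cite{kms2}. The matrix formulation is from \cite{bks}, and it is proved for matrices of every shape by Ellis, Kindler and Lifshitz \cite{ekl}.

\begin{thm}[Expansion]\label{thm:expansion}
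For every $\eta>0$ there are $s$ and $\delta>0$ such that the following holds for all large $N$. If $\mathcal S\subseteq\F_2^{N\times N}$ has density at most $\delta$ in every $s$-restriction, then
\[
\Pr[M\in\mathcal S\text{ and }M+uv^T\in\mathcal S]\le\eta\Pr[M\in\mathcal S],
\]
where the matrix $M$ and the vectors $u,v\in\F_2^N$ are independent and uniform.
\end{thm}

Fix a map $\xi:[k]\to\R^{k-1}$ with mean zero and identity covariance under the uniform distribution. For a uniformly random pair of distinct colors $a,b$ we then have
\begin{equation}\label{eq:simplex}
\E\,[\xi(a)\xi(b)^T]=-\frac{1}{k-1}I_{k-1}.
\end{equation}
Let $C$ be a finite set and let $f\in[k]^C$ be uniform. The monomials $\prod_{U\in S}\xi_{j(U)}(f(U))$ form an orthonormal basis for the functions of $f$. Such a monomial has \emph{support} $S\subseteq C$ and \emph{degree} $|S|$. Let $F_S$ be the part of a function $F$ with support $S$, and put
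\[
\Inf_U(F)=\sum_{S\ni U}\|F_S\|^2,\qquad T_\gamma F=\sum_S(1-\gamma)^{|S|}F_S\quad(0<\gamma<1).
\]
The operator $T_\gamma$ resamples each coordinate with probability $\gamma$, so it preserves the class of $[0,1]$-valued functions. Since $j(1-\gamma)^j\le1/\gamma$, any $Q=T_\gamma F$ with $\|F\|\le1$ satisfies
\begin{equation}\label{eq:total}
\sum_U\Inf_U(Q)\le\gamma^{-1},\qquad\sum_S|S|^2\|Q_S\|^2\le\gamma^{-2}.
\end{equation}
Replacing the vectors $\xi(f(U))$ by independent standard Gaussian vectors $g_U\in\R^{k-1}$ turns $F$ into a polynomial $\widehat F$ in $g=(g_U)_{U\in C}$. The map $F\mapsto\widehat F$ is a linear isometry.

\begin{thm}[Invariance \cite{moo}, see also \cite{dmr}]\label{thm:invariance}
For all $k,\gamma$ and $\eta>0$ there is $\tau>0$ with the following property. If $F:[k]^C\to[0,1]$ and all influences of $R=T_\gamma F$ are at most $\tau$, then $\|\widehat R-K\|\le\eta$ for some $[0,1]$-valued function $K$.
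\end{thm}

\begin{thm}[Reverse hypercontractivity \cite{borell}, see also \cite{morss}]\label{thm:borell}
Let $0<r<1$, and let $y,y'$ be jointly Gaussian standard vectors with cross-covariance $\pm rI$. For nonnegative functions $L,L'$,
\[
\E\,[L(y)L'(y')]\ge\|L\|_{1-r}\|L'\|_{1-r},\qquad\text{where }\|L\|_p=(\E L^p)^{1/p}.
\]
\end{thm}

The first lemma is a consequence of Shearer's inequality.

\begin{lem}\label{lem:shearer}
Let $L$ be a $[0,1]$-valued function of finitely many independent random variables, and let $\mu=\E L$. Let $W$ be a random subset of the variables that contains each of them with probability at most $1/2$. Write $L_W$ for the conditional expectation of $L$ given the variables in $W$. Then, for $0<r<1$,
\[
\E_W\|L_W\|_{1-r}\ \ge\ \mu^{\,1+\frac{r}{2(1-r)}}.
\]
\end{lem}

\begin{proof}
Assume $\mu>0$ and put $h=L/\mu$. Then $\Ent(h):=\E[h\ln h]\le\ln(1/\mu)$. Order the variables. The chain rule for relative entropy gives $\Ent(h)=\sum_we_w$, where $e_w\ge0$ is the conditional relative entropy of the variable $w$ given all earlier ones. Conditioning on fewer variables can only decrease this quantity, by convexity and independence. Hence $\Ent(h_W)\le\sum_{w\in W}e_w$, and so $\E_W\Ent(h_W)\le\frac12\ln(1/\mu)$.

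Jensen's inequality for the measure with density $h_W$ gives $\E\,h_W^{1-r}\ge\exp(-r\Ent(h_W))$. Therefore
\[
\|L_W\|_{1-r}\ge\mu\exp\left(-\frac{r}{1-r}\Ent(h_W)\right).
\]
Average over $W$ and apply Jensen's inequality once more.
\end{proof}

The second lemma concerns the normalized sums
\[
\sigma(f)=|C|^{-1/2}\sum_{U\in C}\xi(f(U)),\qquad\sigma(g)=|C|^{-1/2}\sum_{U\in C}g_U.
\]

\begin{lem}\label{lem:ball}
Let $B\subset\R^{k-1}$ be a ball and let $\eta>0$. There is $D$ such that, whenever $|C|$ is large, some function $p$ on $[k]^C$ of degree at most $D$, invariant under permutations of $C$, satisfies
\[
\|p-\one_B(\sigma(f))\|\le\eta\qquad\text{and}\qquad\|\widehat p-\one_B(\sigma(g))\|\le\eta.
\]
\end{lem}

\begin{proof}
Choose a polynomial $\pi$ on $\R^{k-1}$ within $\eta/3$ of $\one_B$ in the Gaussian $L^2$ norm, and let $D$ be its degree. Each moment of $\sigma(f)$ is bounded as $|C|\to\infty$. By the central limit theorem, $\pi(\sigma(f))$ is therefore within $\eta/2$ of $\one_B(\sigma(f))$ for large $|C|$. It remains to approximate each product $\sigma_{j_1}\cdots\sigma_{j_s}$ by the same multilinear polynomial in both models.

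Expand the product as a sum over $(U_1,\ldots,U_s)\in C^s$ and sort the terms by which indices coincide. Write the factor belonging to each distinct index as its mean plus a centered variable. A resulting sum with $a$ centered factors and $b$ nonzero constant factors has norm $O(|C|^{(a+2b-s)/2})$. This tends to zero unless every centered factor comes from an index used once and every constant factor from an index used twice. The surviving sums are multilinear and symmetric. Their coefficients depend only on second moments, so they are the same in both models.
\end{proof}

\section{Quantum colorings from controlled Pauli operators}\label{sec:construction}

Let $\mathcal P$ be the real Pauli group on $m$ qubits, which consists of the $2\cdot4^m$ matrices $\pm X^aZ^b$ with $a,b\in\F_2^m$. Any two of its elements commute or anticommute, and each element other than $\pm I$ anticommutes with some element.

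Let $\Gamma$ be the group of all maps $U:\F_2^N\to\mathcal P$ under pointwise multiplication. We identify $U$ with the block-diagonal unitary $\sum_xe_xe_x^\dagger\otimes U(x)$ on $\C^{2^N}\otimes\C^{2^m}$. For $p\in\mathcal P$ and $u\in\F_2^N$, define $p_u\in\Gamma$ by
\[
p_u(x)=\begin{cases}p&\text{if }u\cdot x=1,\\ I&\text{if }u\cdot x=0.\end{cases}
\]
Then $H_u=\{p_u:p\in\mathcal P\}$ is a subgroup of $\Gamma$. The elements $z_a=(-I)_a$, for $a\in\F_2^N$, form a central subgroup $\Lambda\cong\F_2^N$. For $u\ne0$ we have $H_u\cap\Lambda=\{1,z_u\}$.

\begin{dfn}
A \emph{context} is a coset $U\Lambda$. For $u\neq0$, a \emph{$u$-cell} is a coset $UH_u$, and a \emph{$u$-block} is a coset $U\Lambda H_u$.
\end{dfn}

A $u$-block is a disjoint union of $4^m$ contexts, and also of $2^{N-1}$ cells. Each of these cells meets each of these contexts in a pair $\{U,Uz_u\}$.

Let $\psi\in\C^{2^N}$ be the normalized all-ones vector, and put
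\[
E_U=U(\psi\psi^\dagger\otimes I)U^\dagger.
\]
The vectors $((-1)^{a\cdot x}\psi_x)_x$ form an orthonormal basis as $a$ varies. Hence the projectors $E_U$, for $U$ in any one context, form a resolution of the identity.

\begin{lem}\label{lem:orth}
Let $C,C'$ be contexts in the same $u$-block. If $U\in C$ and $U'\in C'$ lie in different $u$-cells, then $E_UE_{U'}=0$.
\end{lem}

\begin{proof}
We have $E_U+E_{Uz_u}=U(\Pi\otimes I)U^\dagger$, where $\Pi$ projects onto the vectors that depend only on $u\cdot x$. Since $\Pi\otimes I$ commutes with $H_u$, this sum depends only on the cell of $U$. Choose $U''\in C$ in the cell of $U'$. Then $E_{U'}\preceq E_{U''}+E_{U''z_u}$, and $U''$ and $U''z_u$ are elements of $C$ different from $U$.
\end{proof}

By a \emph{random triple} $(u,C,C')$ we mean the following: choose $u\ne0$ uniformly, then a uniform $u$-block, and then two contexts $C,C'$ in that block independently and uniformly. Note that $u$ is independent of $C$, and also of $C'$.

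Lemma~\ref{lem:orth} says that measuring $C$ and $C'$ in succession always gives outcomes in the same cell. The next lemma shows that no classical choice of outcomes imitates this, even with lists.

\begin{lem}\label{lem:lists}
For all $\ell$ and $\eta>0$ there is $m$ such that the following holds for all large $N$. Suppose that $S\subseteq\Gamma$ has at most $\ell$ elements in each context. Then, for a random triple, the probability that some $u$-cell meets both $S\cap C$ and $S\cap C'$ is at most $\eta$.
\end{lem}

\begin{proof}
We may assume $S\neq\emptyset$. Let $\mathsf R$ be the right regular representation on $L^2(\Gamma)$. For $u\in\F_2^N$ let $\Pi_u=\E_p\,\mathsf R(p_u)$, which is an orthogonal projector. Put
\[
\mathcal A=\E_{u\in\F_2^N}\Pi_u,\qquad\zeta=\frac{\langle\one_S,\mathcal A\one_S\rangle}{\|\one_S\|^2}.
\]
The probability in question is at most the expected number of pairs in $(S\cap C)\times(S\cap C')$ that share a cell. Since $\|\one_S\|^2\le\ell\,2^{-N}$, this expectation is
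\[
2\cdot2^N\,\E_{u\ne0}\langle\one_S,\Pi_u\one_S\rangle\le4\ell\zeta.
\]
It therefore suffices to make $\zeta$ small.

For $M\in\F_2^{N\times N}$ let $q_M\in\Gamma$ be the central element $q_M(x)=(-1)^{x^TMx}I$. The map $M\mapsto q_M$ is a homomorphism, and $q_{aa^T}=z_a$. Put $\mathcal T=\E_{u,v}\,\mathsf R(q_{uv^T})$. We claim that for every $t\ge2$,
\begin{equation}\label{eq:operator}
\mathcal A^t\ \preceq\ \left(2^{-\binom t2}+2^{-m}\right)I+\mathcal T.
\end{equation}

Restrict to a joint eigenspace of the operators $\mathsf R(q_M)$. There $\mathsf R(q_{uv^T})=(-1)^{b(u,v)}$ for a symmetric bilinear form $b$, and $\mathcal T$ is the scalar $2^{-\rank b}$. The commutator of $p_u$ and $p'_v$ is $q_{uv^T}$ if $p$ and $p'$ anticommute, and is trivial otherwise. So $\Pi_u$ and $\Pi_v$ commute when $b(u,v)=0$.

Suppose instead that $b(u,v)=1$. For $p\ne\pm I$, choose $p'$ anticommuting with $p$. Then $\mathsf R(p'_v)$ anticommutes with $\mathsf R(p_u)$ and is absorbed by $\Pi_v$, so $\Pi_v\mathsf R(p_u)\Pi_v=0$. Averaging over $p$ gives $\|\Pi_v\Pi_u\Pi_v\|\le4^{-m}$, that is, $\|\Pi_u\Pi_v\|\le2^{-m}$.

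Now consider a product $\Pi_{u_1}\cdots\Pi_{u_t}$. If $b(u_i,u_j)=1$ for some $i<j$, take such a pair with $j-i$ minimal. Then $\Pi_{u_i}$ can be moved next to $\Pi_{u_j}$, and the product has norm at most $2^{-m}$. The probability that there is no such pair is
\[
\E\prod_{i<j}\frac{1+(-1)^{b(u_i,u_j)}}2\ \le\ 2^{-\binom t2}+2^{-\rank b}.
\]
To see this, expand the product. In any term containing the factor $(-1)^{b(u_i,u_j)}$, fix all other variables. What remains is a sign whose exponent is $b(u_i,u_j)$ plus affine functions of $u_i$ and $u_j$, and its mean has modulus at most $2^{-\rank b}$. This proves (\ref{eq:operator}).

Choose $t$ with $(3\cdot2^{-\binom t2})^{1/t}\le\eta/(4\ell)$, and put $m=\binom t2$. Let $s,\delta$ be given by Theorem~\ref{thm:expansion} for the parameter $2^{-m}$. For $U\in\Gamma$ put
\[
\mathcal S_U=\{M:Uq_M\in S\}.
\]
An $s$-restriction is invariant under $M\mapsto M+aa^T$ for the at least $2^{N-2s}$ vectors $a$ orthogonal to its defining vectors. For fixed $M$, the elements $Uq_{M+aa^T}=Uq_Mz_a$ are distinct and lie in one context. So $\mathcal S_U$ has density at most $\ell\,2^{2s-N}$ in the restriction, which is at most $\delta$ for large $N$.

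Applying Theorem~\ref{thm:expansion} to each $\mathcal S_U$ and averaging over $U$ gives $\langle\one_S,\mathcal T\one_S\rangle\le2^{-m}\|\one_S\|^2$. Since $\mathcal A$ is positive semidefinite, Jensen's inequality and (\ref{eq:operator}) give $\zeta^t\le3\cdot2^{-m}$. Thus $4\ell\zeta\le\eta$.
\end{proof}

We can now define the graph. The vertices of $G_0$ are the pairs $(C,f)$, where $C$ is a context and $f\in[k]^C$. Two vertices $(C,f)$ and $(C',f')$ are adjacent if, for some $u\ne0$, the contexts lie in the same $u$-block and
\[
f(U)\ne f'(U')\quad\text{whenever $U\in C$ and $U'\in C'$ lie in the same $u$-cell.}
\]
There are no loops, as we see by taking $U'=U$.

\begin{lem}\label{lem:coloring}
The projectors $P_{(C,f),i}=\sum_{U\in C:\,f(U)=i}E_U$ form a quantum $k$-coloring of $G_0$.
\end{lem}

\begin{proof}
For each vertex they sum to the identity. On an edge, $f(U)=f'(U')$ forces $U$ and $U'$ into different cells, so $E_UE_{U'}=0$ by Lemma~\ref{lem:orth}.
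\end{proof}

Finally we describe a random edge of $G_0$. Take a random triple $(u,C,C')$. Each cell of the block contains a pair from $C$ and a pair from $C'$, and we choose the values of $f$ and $f'$ on these pairs independently for different cells. Declare each of the two pairs monochromatic with probability $1/k$, independently. This leaves two, three or four colors to be chosen. Choose them uniformly subject to all being distinct, which is possible because $k\ge4$.

The colors of each pair are uniform on $[k]^2$, so $f$ and $f'$ are each uniform. Any one color on the first pair and any one color on the second are uniform distinct colors, so (\ref{eq:simplex}) applies to them. The resulting symmetric Markov chain on $[k]^2$ is irreducible and aperiodic: every state leads to a monochromatic state, and the monochromatic states form a clique. Hence its nontrivial eigenvalues have modulus at most some $\rho=\rho(k)<1$.

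\section{Lower bounds on the number of edges inside a set}\label{sec:lower}

This section proves Theorem~\ref{thm:density}. Put
\[
r=\frac2{k-1},\qquad\theta=2+\frac r{1-r}=2+\frac2{k-3}.
\]

\paragraph{The Gaussian model.}
For a fixed triple $(u,C,C')$, define standard Gaussian families $g=(g_U)_{U\in C}$ and $g'=(g'_{U'})_{U'\in C'}$ as follows. Different cells are independent. Within a cell, the normalized sums
\[
y=(g_U+g_{Uz_u})/\sqrt2,\qquad y'=(g'_{U'}+g'_{U'z_u})/\sqrt2
\]
have cross-covariance $-rI$, and the two differences are independent of each other and of both sums. Thus $g_U$ and $g'_{U'}$ in the same cell have cross-covariance $-I/(k-1)$, exactly as in (\ref{eq:simplex}). We use the bilinear forms
\[
\mathcal B(F,F')=\E\,[F(f)F'(f')],\qquad\widehat{\mathcal B}(K,K')=\E\,[K(g)K'(g')].
\]
Each is bounded by the product of the norms of its arguments.

\paragraph{The graph and the parameters.}
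The vectors $\sigma(g)$ and $\sigma(g')$ have cross-covariance $-rI$, whatever the triple. Their joint law has a continuous positive density with respect to the product of their marginals. Choose a ball $B$ about the origin so small that the minimum $\kappa_-$ and maximum $\kappa_+$ of this density on $B\times B$ satisfy $\kappa_-/\kappa_+\ge1-\varepsilon/2$. Let $\beta$ be the Gaussian measure of $B$.

Call a vertex $(C,f)$ \emph{balanced} if $\sigma(f)\in B$. Let $G$ be the subgraph of $G_0$ induced by the balanced vertices. Its edge distribution is that of a random edge of $G_0$, conditioned on both ends being balanced. By Lemma~\ref{lem:coloring}, $\chi_q(G)\le k$.

Let $0<\eta<1$ be small in terms of $k$, $\varepsilon$ and $B$. We choose the remaining parameters in this order:
\begin{itemize}
\item $D$ from Lemma~\ref{lem:ball};
\item $\gamma$ such that $2\gamma D\le\eta$ and $4\gamma\max_jj\rho^j\le\eta$;
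\item $\tau$ from Theorem~\ref{thm:invariance}, and then $\tau'=\eta^2\gamma\tau$ and $\ell=1/(\gamma\tau')$;
\item $m$ from Lemma~\ref{lem:lists}, and finally $N$ sufficiently large.
\end{itemize}

Let $F:V\to[0,1]$ have average $\mu$. Extend it by zero to $G_0$, and write $F_C(f)=F(C,f)$. Define
\[
Q_C=T_\gamma F_C,\qquad I_C=\{U:\Inf_U(Q_C)>\tau\},\qquad J_C=\{U:\Inf_U(Q_C)>\tau'\}.
\]
Then $I_C\subseteq J_C$, and (\ref{eq:total}) gives $|I_C|\le1/(\gamma\tau)$ and $|J_C|\le\ell$.

Obtain $R_C$ from $Q_C$ by deleting all monomials whose support meets $I_C$. Equivalently, $R_C$ is $T_\gamma$ applied to the average of $F_C$ over the coordinates in $I_C$. Its influences are at most $\tau$, so Theorem~\ref{thm:invariance} gives a $[0,1]$-valued function $K_C$ with $\|\widehat R_C-K_C\|\le\eta$. All these objects depend only on $C$, and not on $u$.

\begin{lem}\label{lem:transfer}
For a random triple,
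\begin{equation}\label{eq:transfer}
\E\,\mathcal B(F_C,F_{C'})\ \ge\ \E\,\widehat{\mathcal B}(K_C,K_{C'})-11\eta.
\end{equation}
Moreover, for every context $C$,
\begin{equation}\label{eq:mass}
\E\,[K_C(g)\one_B(\sigma(g))]\ \ge\ \E F_C-5\eta.
\end{equation}
\end{lem}

\begin{proof}
Fix a triple. For a set $Y$ of cells, let a superscript $Y$ select the monomials whose support meets exactly the cells in $Y$. Since cells are independent, parts with different $Y$ are orthogonal for $\mathcal B$. On the part indexed by $Y$, the form $\mathcal B$ has norm at most $\rho^{|Y|}$. We pass from $F$ to $K$ in four steps.

First, the monomials of $F_C^Y$ have degree at most $2|Y|$, so $\|(F_C-Q_C)^Y\|\le2\gamma|Y|\,\|F_C^Y\|$. By the Cauchy--Schwarz inequality,
\[
|\mathcal B(F_C,F_{C'})-\mathcal B(Q_C,Q_{C'})|\le4\gamma\max_jj\rho^j\le\eta.
\]

Second, suppose that no cell meets both $J_C$ and $J_{C'}$. The function $Q_C-R_C$ involves only sets $Y$ containing a cell that meets $I_C$. The part of $Q_{C'}$ on such sets has squared norm at most $2|I_C|\tau'\le2\eta^2$. Hence $|\mathcal B(Q_C-R_C,Q_{C'})|\le\sqrt2\,\eta$. The same bound holds for $\mathcal B(R_C,Q_{C'}-R_{C'})$, because the influences of $R_C$ are at most those of $Q_C$. By Lemma~\ref{lem:lists}, our supposition fails with probability at most $\eta$, and all the functions are $[0,1]$-valued. Therefore
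\[
\E\,|\mathcal B(Q_C,Q_{C'})-\mathcal B(R_C,R_{C'})|\le4\eta.
\]

Third, let $R_C^*$ consist of the monomials of $R_C$ whose support contains two elements of one cell. Two given elements of $C$ share a cell for exactly one $u\ne0$. So (\ref{eq:total}) gives
\[
\E_u\|R_C^*\|^2\le\frac{\gamma^{-2}}{2^N-1}\le\eta^2.
\]
On all other monomials $\mathcal B$ and $\widehat{\mathcal B}$ agree, since their values factor over the cells and involve only first and second moments. Thus
\[
\E\,|\mathcal B(R_C,R_{C'})-\widehat{\mathcal B}(\widehat R_C,\widehat R_{C'})|\le2\,\E\,(\|R_C^*\|+\|R_{C'}^*\|)\le4\eta.
\]

Fourth, replacing $\widehat R_C,\widehat R_{C'}$ by $K_C,K_{C'}$ costs at most $2\eta$. Adding the four errors proves (\ref{eq:transfer}).

For (\ref{eq:mass}), take $p$ from Lemma~\ref{lem:ball}. Since $\|p\|\le2$, we have $\|T_\gamma p-p\|\le2\gamma D\le\eta$. By symmetry, each influence of $p$ is at most $4D/2^N$. Deleting the monomials of $p$ that meet $I_C$ therefore changes it by at most $\eta$ for large $N$. It follows that $|\langle R_C,p\rangle-\langle F_C,p\rangle|\le2\eta$, and so
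\[
\langle K_C,\one_B(\sigma(g))\rangle\ge\langle R_C,p\rangle-2\eta\ge\langle F_C,p\rangle-4\eta\ge\langle F_C,\one_B(\sigma(f))\rangle-5\eta.
\]
The last inner product equals $\E F_C$, because $F_C$ vanishes on unbalanced vertices.
\end{proof}

The next lemma is the key estimate. The correlation $r$ is twice the value $1/(k-1)$ of a vector $k$-coloring, but it acts on only half of the Fourier coefficients of $g$.

\begin{lem}\label{lem:gauss}
Put $\mu_C=\beta^{-1}\E\,[K_C(g)\one_B(\sigma(g))]$. For a random triple,
\[
\E\,\widehat{\mathcal B}(K_C,K_{C'})\ \ge\ \kappa_-\beta^2\,(\E_C\,\mu_C)^\theta.
\]
\end{lem}

\begin{proof}
Let $g^\circ$ be the vector $g$ with its average over $C$ subtracted, and define $g'^\circ$ likewise. The pair $(\sigma(g),\sigma(g'))$ is independent of $(g^\circ,g'^\circ)$. Put
\[
L_C(g^\circ)=\E\,[K_C(g)\mid g^\circ,\ \sigma(g)\in B].
\]
This function takes values in $[0,1]$ and has mean $\mu_C$. Keeping only the event that $\sigma(g)$ and $\sigma(g')$ both lie in $B$, we obtain
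\[
\widehat{\mathcal B}(K_C,K_{C'})\ge\kappa_-\beta^2\,\E\,[L_C(g^\circ)L_{C'}(g'^\circ)].
\]

Let $y^\circ$ be the vector of the sums $y$, one for each cell, with its average subtracted, and put $L_{C,u}=\E[L_C\mid y^\circ]$. The vectors $y^\circ$ and $y'^\circ$ are standard Gaussians on the same subspace, with cross-covariance $-rI$. The differences within cells are independent of them and of each other. Theorem~\ref{thm:borell} therefore gives
\[
\E\,[L_CL_{C'}]=\E\,[L_{C,u}L_{C',u}]\ge\|L_{C,u}\|_{1-r}\|L_{C',u}\|_{1-r}.
\]
Given $u$ and the block, the contexts $C$ and $C'$ are independent and identically distributed. By the Cauchy--Schwarz inequality, the average of the right-hand side is at least
\[
\left(\E_{C,u}\|L_{C,u}\|_{1-r}\right)^2.
\]

Now fix $C$ and $U_0\in C$. The Fourier coefficients
\[
\widetilde g(w)=2^{-N/2}\sum_{a\in\F_2^N}(-1)^{a\cdot w}g_{U_0z_a}\qquad(w\in\F_2^N)
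\]
are independent. Knowing $g^\circ$ is the same as knowing all those with $w\ne0$. Knowing $y^\circ$ is the same as knowing those with $w\ne0$ and $w\cdot u=0$. For fixed $w\ne0$, a uniform $u\ne0$ satisfies $w\cdot u=0$ with probability less than $1/2$. So Lemma~\ref{lem:shearer} gives
\[
\E_u\|L_{C,u}\|_{1-r}\ge\mu_C^{\theta/2}.
\]
Since $\theta/2\ge1$, Jensen's inequality in $C$ finishes the proof.
\end{proof}

The coefficient $\widetilde g(0)=\sigma(g)$ is shared for every $u$, so Lemma~\ref{lem:shearer} cannot handle it. This is why we restricted to balanced vertices.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By the central limit theorem, for large $N$ the fraction of balanced vertices is at least $\beta-\eta$, and both ends of a random edge of $G_0$ are balanced with probability at most $\kappa_+\beta^2+\eta$. By (\ref{eq:mass}),
\[
\E_C\,\mu_C\ge\frac{(\beta-\eta)\mu-5\eta}{\beta}\ge\mu-\frac{6\eta}{\beta}.
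\]
Lemmas~\ref{lem:transfer} and \ref{lem:gauss} now show that a random edge $(v,w)$ of $G$ satisfies
\[
\E\,[F(v)F(w)]\ \ge\ \frac{\kappa_-\beta^2\max(\mu-6\eta/\beta,\,0)^\theta-11\eta}{\kappa_+\beta^2+\eta}.
\]
As $\eta\to0$, the right-hand side tends to $(\kappa_-/\kappa_+)\mu^\theta\ge\mu^\theta-\varepsilon/2$, uniformly for $\mu\in[0,1]$. No parameter depends on $F$, so a sufficiently small $\eta$ proves the theorem.
\end{proof}

\section{Implications for the quantum chromatic number}

We first pass to graphs of bounded degree.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
With $\theta$ as above, $1/(\theta-1)=1-2/(k-1)$. Put
\[
\mu=\left(\frac{\Delta}{64\ln\Delta}\right)^{-1/(\theta-1)}.
\]
We must achieve $n/\alpha\ge1/(2\mu)$, which is trivial unless $\mu<1/2$. Note that $\ln(e/\mu)\le2\ln\Delta$.

Take the graph of Theorem~\ref{thm:density} with $\varepsilon=\mu^\theta/2$. Replace each vertex by $b$ copies, giving $n_0$ vertices, and let $b\to\infty$. Make $M=\lfloor\Delta n_0/8\rfloor$ independent draws. In each, pick a random edge and join uniformly random copies of its ends.

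Fix a set of $s=\lceil\mu n_0\rceil$ vertices. Apply Theorem~\ref{thm:density} with $F(v)$ equal to the fraction of the copies of $v$ that are in the set. Each draw lands inside the set with probability at least $\mu^\theta/2$. The set is therefore independent with probability at most
\[
\exp(-M\mu^\theta/2)=\exp\big(-(4-o(1))\mu n_0\ln\Delta\big).
\]
There are at most $(e/\mu)^s\le\exp(2s\ln\Delta)$ such sets. So with probability $1-o(1)$ every independent set has fewer than $\mu n_0$ vertices.

The degrees sum to at most $\Delta n_0/4$, so at most $n_0/4$ vertices have degree above $\Delta$. A given cycle of length $j$ appears with probability at most $(M/b^2)^j=O(n_0^{-j})$. Hence the expected number of cycles of length at most $g$ is bounded, and with probability $1-o(1)$ there are at most $n_0/4$ of them.

Delete the vertices of degree above $\Delta$ and one vertex of each short cycle. At least $n_0/2$ vertices remain, so the resulting graph has $n/\alpha\ge1/(2\mu)$. It maps homomorphically to the graph we started from, and so has $\chi_q\le k$.
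\end{proof}

Table~\ref{tab} compares Theorem~\ref{thm:degree} with (\ref{eq:kms}). The lower bound for $k+1$ colors matches the upper bound for $k$ colors.

\begin{table}[ht]
\caption{Exponent of $\Delta$ in the largest value of $n/\alpha(G)$ when $\chi_q(G)\le k$}\label{tab}
\centering
\begin{tabular}{c c c}
\hline\hline
$k$ & Lower bound (Theorem~\ref{thm:degree}) & Upper bound (Hoffman and \cite{kms})\\
\hline
$4$ & $1/3$ & $1/2$\\
$5$ & $1/2$ & $3/5$\\
$6$ & $3/5$ & $2/3$\\
$10$ & $7/9$ & $4/5$\\
$100$ & $97/99$ & $49/50$\\
\hline
\end{tabular}
\end{table}

The constants in Theorem~\ref{thm:degree} do not depend on $k$. Taking $k$ of order $\ln\Delta$ gives graphs of arbitrarily large girth with $\chi_q(G)=O(\ln\Delta)$ and $\chi(G)=\Omega(\Delta/\ln\Delta)$. No triangle-free graph has a chromatic number of larger order \cite{molloy}.

Theorem~\ref{thm:density} also measures how badly classical colorings can fail when they are given as many colors as the entangled provers. For a graph with a probability distribution on its edges, consider the least probability that a random edge is monochromatic, over all maps $V\to[k]$. Let $\varphi_k$ be the supremum of this quantity over all edge distributions on graphs with $\chi_q(G)\le k$. A uniformly random coloring shows that $\varphi_k\le1/k$.

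\begin{cor}
As $k\to\infty$,
\[
\varphi_k=\frac1k-(2+o(1))\frac{\ln k}{k^2}.
\]
\end{cor}

\begin{proof}
Frieze and Jerrum \cite{fj} round a vector $k$-coloring to a random map $V\to[k]$ that separates the ends of each edge with probability at least $1-1/k+(2+o(1))k^{-2}\ln k$. With (\ref{eq:hoffman}), this gives the upper bound.

For the lower bound, let a coloring of the graph in Theorem~\ref{thm:density} have classes of densities $\mu_i$. A random edge is monochromatic with probability at least
\[
\sum_{i\in[k]}\mu_i^\theta-k\varepsilon\ \ge\ k^{1-\theta}-k\varepsilon.
\]
Letting $\varepsilon\to0$ gives $\varphi_k\ge k^{-1-2/(k-3)}=1/k-(2+o(1))k^{-2}\ln k$.
\end{proof}

\section{Conclusion}

For $k\ge4$, the largest value of $n/\alpha(G)$ among quantum $k$-colorable graphs of maximum degree $\Delta$ lies between $\Delta^{1-2/(k-1)-o(1)}$ and $\Delta^{1-2/k+o(1)}$. The upper bound uses only the weighted Hoffman bound. No other consequence of a quantum coloring, spectral or otherwise, can improve its exponent by more than one color.

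We have not determined the exponent exactly, and the construction gives nothing for $k=3$, where the upper bound is $\Delta^{1/3+o(1)}$. Our graphs are also very large compared with their degree, so they do not show whether $\chi(G)$ can be polynomial in $n$ while $\chi_q(G)$ stays bounded.

\begin{thebibliography}{99}

\bibitem{avis} D. Avis, J. Hasegawa, Y. Kikuchi and Y. Sasaki, A quantum protocol to win the graph colouring game on all Hadamard graphs, \emph{IEICE Trans. Fundamentals} E89-A (2006).

\bibitem{bks} B. Barak, P. Kothari and D. Steurer, Small-set expansion in shortcode graph and the 2-to-2 conjecture, \emph{ITCS} 2019.

\bibitem{bilu} Y. Bilu, Tales of Hoffman: three extensions of Hoffman's bound on the graph chromatic number, \emph{J. Combin. Theory Ser. B} 96 (2006).

\bibitem{borell} C. Borell, Positivity improving operators and hypercontractivity, \emph{Math. Z.} 180 (1982).

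\bibitem{bcw} H. Buhrman, R. Cleve and A. Wigderson, Quantum vs.\ classical communication and computation, \emph{STOC} 1998.

\bibitem{brsw} H. Buhrman, O. Regev, G. Scarpa and R. de Wolf, Near-optimal and explicit Bell inequality violations, \emph{Theory Comput.} 8 (2012).

\bibitem{cameron} P. J. Cameron, A. Montanaro, M. W. Newman, S. Severini and A. Winter, On the quantum chromatic number of a graph, \emph{Electron. J. Combin.} 14 (2007), R81.

\bibitem{ciardo} L. Ciardo, On the quantum chromatic gap, arXiv:2503.23207.

\bibitem{cm} L. Ciardo and A. Mottet, On the quantum chromatic gap II, arXiv:2610.40571.

\bibitem{dmr} I. Dinur, E. Mossel and O. Regev, Conditional hardness for approximate coloring, \emph{SIAM J. Comput.} 39 (2009).

\bibitem{ekl} D. Ellis, G. Kindler and N. Lifshitz, An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games, \emph{STOC} 2023.

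\bibitem{fls} U. Feige, M. Langberg and G. Schechtman, Graphs with tiny vector chromatic numbers and huge chromatic numbers, \emph{SIAM J. Comput.} 33 (2004).

\bibitem{fj} A. Frieze and M. Jerrum, Improved approximation algorithms for MAX $k$-CUT and MAX BISECTION, \emph{Algorithmica} 18 (1997).

\bibitem{galtman} A. Galtman, Spectral characterizations of the Lov\'asz number and the Delsarte number of a graph, \emph{J. Algebraic Combin.} 12 (2000).

\bibitem{kms} D. Karger, R. Motwani and M. Sudan, Approximate graph coloring by semidefinite programming, \emph{J. ACM} 45 (1998).

\bibitem{kms2} S. Khot, D. Minzer and M. Safra, Pseudorandom sets in Grassmann graph have near-perfect expansion, \emph{Ann. of Math.} 198 (2023).

\bibitem{lalonde} O. Lalonde, Quantum colorings of spheres, arXiv:2606.10872.

\bibitem{mr} L. Man\v{c}inska and D. E. Roberson, Oddities of quantum colorings, \emph{Baltic J. Modern Computing} 4 (2016).

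\bibitem{molloy} M. Molloy, The list chromatic number of graphs with small clique number, \emph{J. Combin. Theory Ser. B} 134 (2019).

\bibitem{moo} E. Mossel, R. O'Donnell and K. Oleszkiewicz, Noise stability of functions with low influences: invariance and optimality, \emph{Ann. of Math.} 171 (2010).

\bibitem{morss} E. Mossel, R. O'Donnell, O. Regev, J. Steif and B. Sudakov, Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality, \emph{Israel J. Math.} 154 (2006).

\bibitem{we} P. Wocjan and C. Elphick, Spectral lower bounds for the quantum chromatic number of a graph, arXiv preprint, May 2018.

\end{thebibliography}

\end{document}
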